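\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,shuffle,parskip}
\usepackage[hmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\word}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\young}[1]{C^{2^-\text{-var}}(#1)}
\DeclareMathOperator{\len}{len}
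\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}

\title{A Nullstellensatz for path varieties and halfshuffle ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prei\ss{} showed that the path varieties which are stable under stopping reduced paths are the zero sets of halfshuffle ideals, and asked for a Nullstellensatz for finitely generated halfshuffle ideals over complex paths.
We prove a Nullstellensatz for arbitrary shuffle ideals and bounded variation paths through $\R^d$ or $\C^d$, in the form of an exact formula for every bound on the length.
We also extend the stopping theorem to complex paths, so that over both fields it becomes a bijection with an explicit class of ideals.
The main step is a description of the image of the signature: a real or complex grouplike element is the signature of a path of length at most $L$ if and only if its $n$-th level has norm at most $L^n/n!$ for all $n$, and the shortest such path is unique.
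Finally, we show that no criterion of this kind exists for paths of finite $p$-variation, $p<2$, and give a Nullstellensatz for these paths in a larger algebra.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The iterated-integrals signature $\sigma$ turns the shuffle algebra into a ring of functions on path space.
In \cite{Pre23}, Prei\ss{} built an algebraic geometry on this fact, with zero sets $\V(J)$ consisting of paths and vanishing ideals $\I(M)$ consisting of tensors.
Her first main result \cite[Theorem~3.2]{Pre23} concerns real paths of finite $p$-variation for some $p<2$.
It says that $\V(J)$ contains the left subpaths of its reduced paths if $J$ is a halfshuffle ideal, and that $\I(M)$ is a halfshuffle ideal if $M\neq\emptyset$ has this stopping property.

This does not tell us which halfshuffle ideals occur as $\I(M)$, or when two of them have the same zero set.
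For that one needs a description of $\I(\V(J))$ in terms of $J$.
The lack of such a Nullstellensatz is pointed out in \cite[Sections~1 and~10.1]{Pre23}, and \cite[Section~10.3]{Pre23} asks for one in the case of finitely generated halfshuffle ideals and paths through $\C^d$.
Particular vanishing ideals have been computed since, notably that of piecewise linear paths with a given number of segments \cite{LP26}, but we know of no general result.

There are two obstacles.
The first is that commutative algebra produces characters of the shuffle algebra, and most of these are not signatures.
The problem of recognizing signatures goes back at least to Hambly and Lyons \cite{HL10}.
Le Donne and Z\"ust \cite{LZ21} describe real bounded variation signatures through the Carnot--Carath\'eodory norms of their truncations, which are themselves defined by minimizing over paths.
Recently, Medwed \cite{Med26} proved the length conjecture of \cite{CLN18} for real Banach spaces and all reasonable tensor norms: the length of a reduced path of bounded variation equals $\lim_n(n!\,|\sigma^{(n)}(X)|)^{1/n}$.
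That theorem starts from a path already known to have finite length, whereas a Nullstellensatz has to construct one.

The second obstacle is that complex paths can have equal signatures without being tree-like equivalent, by Cauchy's theorem.
Boedihardjo and Geng \cite[Section~2.2.2]{BG19} note that the right complex form of the uniqueness theorem is unknown.
So over $\C$ it is not clear which path one should stop.

We remove both obstacles.
A grouplike element $g$, real or complex, is the signature of a bounded variation path exactly when
\[
 \ell(g):=\sup_{n\geq1}\big(n!\,|g^{(n)}|\big)^{1/n}
\]
is finite. It then has a unique shortest path, of length $\ell(g)$, and the stopping theorem holds for this path.
For real signatures of bounded variation paths, the value of the length is the Euclidean case of \cite{Med26} and uniqueness is due to \cite{HL10}; our proof uses neither.

With $\|x\|_L:=\sum_n L^n|x^{(n)}|/n!$, we then obtain for every shuffle ideal $J$, every tensor $x$ and every $L>0$
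\[
 \sup_{\substack{X\in\V(J)\\ \len X\leq L}}|\langle\sigma(X),x\rangle|=
 \begin{cases}
 \displaystyle\lim_{k\to\infty}\ \inf_{y\in J}\|x^{\shuffle k}-y\|_L^{1/k}&\text{over }\C,\\[2ex]
 \displaystyle\inf_{y\in J,\ s\text{ a sum of shuffle squares}}\|x^{\shuffle2}+s-y\|_L^{1/2}&\text{over }\R.
 \end{cases}
\]
Thus the Hilbert and real Nullstellens\"atze hold on path space once membership in $J$ is replaced by approximation in the norms $\|\cdot\|_L$.
This replacement is necessary already for halfshuffle ideals with one generator.

\subsection{Outline}

In Section~\ref{sec:deletion}, we study operators which delete letters from a prescribed portion of a long word, and see that modulo compact operators they generate a commutative $C^*$-algebra.

In Section~\ref{sec:image}, we show that a grouplike element with $\ell(g)<\infty$ gives a character of this algebra, and that this character is a complex path.

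Section~\ref{sec:shortest} proves uniqueness of the shortest path (Theorem~\ref{thm:image}), which also settles the real case. The same estimate gives the stopping property (Theorem~\ref{thm:stopping}).

Section~\ref{sec:nss} contains our main results, the Nullstellensatz (Theorem~\ref{thm:nss}) and the bijective halfshuffle correspondence (Theorem~\ref{thm:bijection}).

In Section~\ref{sec:young}, we turn to the full regularity class of \cite{Pre23}.
We give counterexamples to the direct analogues of the results above, and prove by a softer argument a Nullstellensatz which uses subdivisions of the time interval.

\subsection{Notation and standard facts on signatures}

Let $\K$ be $\R$ or $\C$.
We write $T=T(\K^d)$ for the span of the words in the letters $\word1,\dots,\word d$, with empty word $\e$, and $T_n$ for the span of the words $w$ of length $|w|=n$.
On $T_n=(\K^d)^{\otimes n}$ we use the Hilbert norm $|\cdot|$ for which the words are orthonormal; for a single word, $|w|$ always means its length.
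Formal series $g\in T((\K^d))$ are paired bilinearly with $T$, and $g^{(n)}\in T_n$ is the level $n$ part of $g$.
Concatenation is written as juxtaposition.
The shuffle product $\shuffle$ makes $T$ a commutative algebra with unit $\e$, and $g$ is \emph{grouplike} if $\langle g,\cdot\rangle$ is a character of it, i.e.\ a unital homomorphism to $\K$.

Paths are continuous, and $\young{\K^d}$ is the set of paths of finite $p$-variation for some $p<2$.
For such an $X:[0,1]\to\K^d$, put
\[
 \langle\sigma(X)_{s,t},\word i_1\cdots\word i_n\rangle:=\int_{s<t_1<\dots<t_n<t}\dd X^{[i_1]}_{t_1}\cdots\dd X^{[i_n]}_{t_n},
 \qquad \sigma(X)_t:=\sigma(X)_{0,t},\qquad\sigma(X):=\sigma(X)_{1},
\]
and likewise on other time intervals. No complex conjugates appear here.
Signatures are grouplike, invariant under translation and reparametrization, and satisfy Chen's identity $\sigma(X)_{r,t}=\sigma(X)_{r,s}\,\sigma(X)_{s,t}$.
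Young's inequality gives
\begin{equation}\label{eq:young}
 |\langle\sigma(X)_{s,t},w\rangle|\leq\big(C_p\|X\|_{p\text{-var};[s,t]}\big)^{|w|}.
\end{equation}
See \cite{FV10} for all of this.
If the Euclidean length $\len X$ is finite, then
\begin{equation}\label{eq:decay}
 |\sigma^{(n)}(X)|\leq(\len X)^n/n!,
\end{equation}
and for $x\in T$, a letter $\word i$ and a word $v$, Fubini's theorem gives
\begin{equation}\label{eq:split}
 \langle\sigma(X),x\,\word i\,v\rangle=\int_0^1\langle\sigma(X)_t,x\rangle\,\langle\sigma(X)_{t,1},v\rangle\,\dd X^{[i]}_t.
\end{equation}
We call such a path \emph{normalized} if it is defined on $[0,1]$, starts in $0$ and has constant speed.

Until Section~\ref{sec:young}, all paths have bounded variation.
For $W\subseteq T$, the \emph{path variety} $\V(W)$ is the set of those paths through $\K^d$ whose signature annihilates $W$.
For a set of paths $M$, the shuffle ideal $\I(M)$ consists of the tensors annihilated by all $\sigma(X)$, $X\in M$.

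The right halfshuffle on $T^{\geq1}=\bigoplus_{n\geq1}T_n$ is given by $x\succ v\word i=(x\shuffle v)\word i$, and satisfies $x\shuffle y=x\succ y+y\succ x$.
By these two formulas, a subspace of $T^{\geq1}$ is a two-sided ideal for $\succ$, called a \emph{$\succ$-ideal} or halfshuffle ideal, if and only if it is a shuffle ideal which is stable under appending letters on the right.
In particular, by \eqref{eq:split} with $v=\e$,
\begin{equation}\label{eq:N}
 \mathcal N(X):=\{x\in T\mid\langle\sigma(X)_t,x\rangle=0\ \forall t\}\quad\text{is a $\succ$-ideal for every path }X.
\end{equation}

Finally, we need a simple case of Lyons' extension theorem \cite{Lyo98}.
A dyadic interval is a subinterval $I=[j2^{-m},(j+1)2^{-m}]$ of $[0,1]$, and $I^-,I^+$ are its left and right halves.

\begin{lemma}\label{lem:dyadic}
Let $\alpha\in(\frac12,1]$ and $L>0$. Suppose that series $Z_I\in T((\K^d))$, indexed by the dyadic intervals, satisfy $\langle Z_I,\e\rangle=1$, $Z_I=Z_{I^-}Z_{I^+}$ and $|\langle Z_I,w\rangle|\leq(L|I|^\alpha)^{|w|}$ for all words $w$.
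Then there is an $\alpha$-H\"older path $X:[0,1]\to\K^d$ with $\sigma(X|_I)=Z_I$ for all $I$.
\end{lemma}
\begin{proof}
The first levels $Z_I^{(1)}$ are additive, so they are the increments of a function $X$ on the dyadic rationals.
An interval between dyadic rationals splits into dyadic intervals with at most two of each size. Hence $X$ is $\alpha$-H\"older and extends to $[0,1]$.
Let $|w|\geq2$, and suppose $Z_I$ and $\sigma(X|_I)$ agree on shorter words for all $I$.
Then $\langle Z_I-\sigma(X|_I),w\rangle$ is additive under bisection, and it is $O(|I|^{\alpha|w|})$ by \eqref{eq:young}.
Since $\alpha|w|>1$, it vanishes.
\end{proof}

\section{Deleting letters}\label{sec:deletion}

In this section and the next, $\K=\C$.
Let $H$ be the Hilbert space direct sum of the $T_n$.
For a word $w$ of length $k$ and a set $P\subseteq\{1,\dots,n\}$ of $k$ positions, define $c_P^w:T_n\to T_{n-k}$ on words as follows: if the letters at the positions $P$ spell $w$, delete them, and otherwise return $0$.
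For example,
\[
 c_{\{1,3\}}^{\word{12}}\,\word{1321}=\word{31},\qquad c_{\{1,2\}}^{\word{12}}\,\word{1321}=0.
\]
Each $c_P^w$ has norm at most $1$.
We abbreviate $c_j^{\word i}:=c_{\{j\}}^{\word i}$. Its adjoint inserts $\word i$ at position $j$; such insertion maps were used by Chang and Lyons \cite{CL19} to invert signatures.

For $0\leq s\leq t\leq1$ and $k=|w|\geq1$, define an operator on $H$ by
\[
 D^w_{s,t}\big|_{T_n}:=n^{-k}\sum_{P\subseteq(sn,tn],\ \#P=k}c_P^w\quad(n\geq1),\qquad D^w_{s,t}\big|_{T_0}:=0,
\]
and put $D^\e_{s,t}:=\mathrm{id}$.
Let $\Dh^w_{s,t}$ be its class in the Calkin algebra, the $C^*$-algebra of bounded operators on $H$ modulo compact ones.
Note that an operator $A$ which shifts the level by a fixed amount has norm $\sup_n\|A|_{T_n}\|$, so the $D^w_{s,t}$ are bounded.
Since each $T_n$ is finite dimensional, the class of $A$ has norm at most $\limsup_n\|A|_{T_n}\|$.

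\begin{lemma}\label{lem:chen}
For all words $w$, all $\xi\in\C^d$ and $0\leq r\leq s\leq t\leq1$,
\[
 \|\Dh^w_{s,t}\|\leq(t-s)^{|w|},\qquad
 \Big\|\sum_{i}\xi_i\Dh^{\word i}_{s,t}\Big\|\leq|\xi|\,(t-s),\qquad
 \Dh^w_{r,t}=\sum_{uv=w}\Dh^u_{r,s}\Dh^v_{s,t}.
\]
\end{lemma}
\begin{proof}
The interval $(sn,tn]$ contains at most $(t-s)n+1$ integers, and $\sum_i\xi_ic^{\word i}_j$ applies a functional of norm $|\xi|$ to one tensor factor. This gives both estimates.

For the identity, split $P\subseteq(rn,tn]$ into $P'\subseteq(rn,sn]$ and $P''\subseteq(sn,tn]$, and accordingly $w=uv$.
Deleting the later positions first does not renumber the earlier ones, so $c^w_P=c^u_{P'}c^v_{P''}$. Hence, on $T_n$,
\[
 D^w_{r,t}=\sum_{uv=w}\Big(n^{-|u|}\sum_{P'\subseteq(rn,sn]}c^u_{P'}\Big)D^v_{s,t},
\]
where we omit the terms for which no $P''$ exists, as $D^v_{s,t}|_{T_n}=0$ for them.
The bracket acts on $T_{n'}$ with $n'=n-|v|$, and replacing $n$ by $n'$ in it gives $D^u_{r,s}|_{T_{n'}}$.
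For $u=\e$ this changes nothing. Otherwise it adds or removes $O(n^{|u|-1})$ sets $P'$ and multiplies the prefactor by $1+O(1/n)$.
The total error on $T_n$ is therefore $O(1/n)$.
\end{proof}

\begin{proposition}\label{prop:commutative}
The unital $C^*$-algebra $\mathcal B$ generated by all $\Dh^w_{s,t}$ is commutative.
\end{proposition}
\begin{proof}
First, $\mathcal B$ is generated by the $\Dh^{\word i}_{s,t}$ for letters $\word i$.
Indeed, let $|w|\geq2$ and cut $[s,t]$ into $N$ equal parts $[t_j,t_{j+1}]$.
By Lemma~\ref{lem:chen}, $\Dh^w_{s,t}$ is a polynomial in generators with shorter words, plus the sum $\sum_j\Dh^w_{t_j,t_{j+1}}$ of norm at most $N^{1-|w|}$.
The claim follows by letting $N\to\infty$ and using induction on $|w|$.

Now let $A=D^{\word a}_{s,t}$ and $B=D^{\word b}_{s',t'}$ for letters $\word a,\word b$, and let $f,h$ be the indicator functions of $(s,t]$ and $(s',t']$.
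It suffices to show that $AB-BA$ and $AB^*-B^*A$ have norm $O(1/n)$ on $T_n$.
We will use that moving the arguments of $f(l/n)h(j/n)$ by $O(1/n)$ changes its value for only $O(n)$ pairs $(l,j)$.

For $l\neq j$, let $c_{l,j}$ be the contraction on $T_n$ which deletes $\word a$ at position $l$ and $\word b$ at position $j$.
Then $c^{\word a}_lc^{\word b}_j$ equals $c_{l,j}$ if $l<j$, and $c_{l+1,j}$ if $l\geq j$. So, on $T_n$,
\[
 AB=\frac1{n(n-1)}\sum_{l=1}^{n-1}\sum_{j=1}^nf\big(\tfrac l{n-1}\big)h\big(\tfrac jn\big)c^{\word a}_lc^{\word b}_j
 =\frac1{n^2}\sum_{l\neq j}f\big(\tfrac ln\big)h\big(\tfrac jn\big)c_{l,j}+O(1/n).
\]
By symmetry, $BA$ has the same expansion.

For the other commutator, we have on $T_n$
\[
 AB^*=\frac1{(n+1)^2}\sum_{l,j=1}^{n+1}f\big(\tfrac l{n+1}\big)h\big(\tfrac j{n+1}\big)c^{\word a}_l(c^{\word b}_j)^*,\qquad
 B^*A=\frac1{n^2}\sum_{l,j=1}^{n}f\big(\tfrac ln\big)h\big(\tfrac jn\big)(c^{\word b}_j)^*c^{\word a}_l.
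\]
Inserting and deleting at different places commute up to renumbering:
\[
 c^{\word a}_l(c^{\word b}_j)^*=(c^{\word b}_{j-1})^*c^{\word a}_l\quad(l<j),\qquad
 c^{\word a}_l(c^{\word b}_j)^*=(c^{\word b}_{j})^*c^{\word a}_{l-1}\quad(l>j).
\]
Drop the $O(n)$ terms with $l\in\{j,j+1\}$ from the first sum.
The renumbering matches the remaining terms bijectively with those of the second sum.
The values of $fh$ agree for all but $O(n)$ of them, and the prefactors differ by $O(n^{-3})$.
Thus $AB^*-B^*A=O(1/n)$.
\end{proof}

\section{From grouplike elements to paths}\label{sec:image}

The shuffle of $x\in T_k$ and $y\in T_n$ is a sum of $\binom{k+n}k$ tensors, each obtained from $x\otimes y$ by permuting the factors. Therefore
\begin{equation}\label{eq:shufflenorm}
 |x\shuffle y|\leq\binom{k+n}{k}|x|\,|y|.
\end{equation}
The following consequence is the supermultiplicativity argument of \cite{CLN18}.

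\begin{lemma}\label{lem:limsup}
Let $g$ be grouplike and $a_n:=n!\,|g^{(n)}|$. Then $a_ka_n\leq a_{k+n}$ and $\ell(g)=\limsup_na_n^{1/n}$.
\end{lemma}
\begin{proof}
Let $x,y$ be the complex conjugates of $g^{(k)},g^{(n)}$.
Then $|x|^2|y|^2=\langle g,x\shuffle y\rangle\leq|g^{(k+n)}|\binom{k+n}k|x||y|$, which gives the first claim.
It implies $a_k^{1/k}\leq a_{jk}^{1/(jk)}$ for all $j\geq1$, hence the second.
\end{proof}

\begin{proposition}\label{prop:existence}
Every grouplike $g\in T((\C^d))$ with $\ell(g)<\infty$ is the signature of a path through $\C^d$ of length $\ell(g)$.
\end{proposition}
\begin{proof}
If $\ell(g)=0$, take a constant path.
Otherwise we may assume $\ell(g)=1$, since multiplying level $n$ by $\lambda^n$ preserves grouplike elements and corresponds to scaling paths by $\lambda$.
Put $\psi_n:=n!\,g^{(n)}$, so that $a_n=|\psi_n|\leq1$.

For a word $w$ of length $k$, let $E^w$ act as $\frac{(n-k)!}{n!}\sum_Pc^w_P$ on $T_n$ for $n\geq k$, with the sum over all sets of $k$ positions, and as $0$ on lower levels.
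Its class in the Calkin algebra is $\Dh^w_{0,1}$.
For a word $v$ of length $n$, the coefficient of $v$ in $\sum_Pc^w_Pg^{(n+k)}$ is $\langle g,w\shuffle v\rangle=\langle g,w\rangle\langle g,v\rangle$. In other words,
\begin{equation}\label{eq:eigen}
 E^w\psi_{n+k}=\langle g,w\rangle\,\psi_n\qquad(n\geq0).
\end{equation}

So $\sum_n\psi_n$ is a formal joint eigenvector. We cut it off as in Shnol's theorem from spectral theory.
By Lemma~\ref{lem:limsup}, there are $n_r\to\infty$ with $a_{n_r}>0$ and $n_r^{-1}\log a_{n_r}\to0$. Put
\[
 \delta_r:=\frac{\sqrt{n_r}-\log a_{n_r}}{n_r},\qquad
 \Phi_r:=\sum_{n\geq0}e^{-\delta_r|n-n_r|}\psi_n\in H,\qquad\phi_r:=\frac{\Phi_r}{\|\Phi_r\|}.
\]
Here $\delta_r>0$ and $\delta_r\to0$.
Since $\|\Phi_r\|\geq a_{n_r}$, the component of $\phi_r$ in a fixed $T_n$ has norm at most $e^{\delta_rn-\sqrt{n_r}}$, which tends to $0$.
Thus $\phi_r\to0$ weakly.
By \eqref{eq:eigen} and orthogonality of the levels,
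\[
 \big\|(E^w-\langle g,w\rangle)\phi_r\big\|\leq|\langle g,w\rangle|\,(e^{k\delta_r}-1)\longrightarrow0.
\]

It follows that the elements $\Dh^w_{0,1}-\langle g,w\rangle$ generate a proper ideal of $\mathcal B$.
Otherwise there would be a finite sum $\sum_wS_w(E^w-\langle g,w\rangle)=\mathrm{id}+K$ with $S_w$ bounded and $K$ compact. Applying it to $\phi_r$ would give $\|\phi_r\|\to0$.
By Proposition~\ref{prop:commutative} and the Gelfand--Mazur theorem, this proper ideal lies in the kernel of a character $\chi$ of $\mathcal B$, and $\chi$ has norm $1$.

Define $\langle Z_{[s,t]},w\rangle:=\chi(\Dh^w_{s,t})$, so that $Z_{[0,1]}=g$.
By Lemma~\ref{lem:chen}, we may apply Lemma~\ref{lem:dyadic} with $\alpha=L=1$, and obtain a path $X$ with $\sigma(X)=g$.
The second estimate of Lemma~\ref{lem:chen} gives $|X_t-X_s|\leq t-s$ for dyadic intervals $[s,t]$, and hence for all intervals.
So $\len X\leq1$, and \eqref{eq:decay} gives equality.
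\end{proof}

\section{Shortest paths}\label{sec:shortest}

Even for real $g$, the path just constructed is a priori complex.
To control it, we test a path near a given time using only its total signature.
Fix a grouplike $g$ and $\theta\in(0,1)$. For $n\geq1$ put $m:=\lfloor\theta n\rfloor$, and define a linear map $R_n:T\to T_n$ by
\[
 R_n(y):=\sum_{|u|=m,\ |v|=n-m}\langle g,(y\shuffle u)\,v\rangle\;uv.
\]
Then $R_n(\e)=g^{(n)}$, and $R_n$ vanishes on every $\succ$-ideal annihilated by $g$.
The next lemma rests on the concentration of order statistics, a familiar tool for high signature levels \cite{HL10,LX18}. A different localization by signature polynomials is used in \cite{Med26}.

\begin{lemma}\label{lem:local}
For every $C\geq2$ there are $\varepsilon,c>0$, depending only on $C$, with the following property.
Let $X$ be a normalized path of length $L$ with $\sigma(X)=g$. Let $n\geq1$ and $j=\lceil\varepsilon n\rceil$, and let $y\in T$ satisfy
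\[
 |\langle\sigma(X)_t,y\rangle|\leq(C|t-\theta|)^j\qquad\forall t\in[0,1].
\]
Then $n!\,|R_n(y)|\leq3Ce^{-cn}L^n$.
\end{lemma}
\begin{proof}
As $m<n$, the words $v$ are non-empty. Applying \eqref{eq:split} at their first letter, together with the shuffle identity, we get
\[
 R_n(y)=\int_0^1\langle\sigma(X)_t,y\rangle\;\sigma^{(m)}(X)_{0,t}\otimes\dot X_t\otimes\sigma^{(n-m-1)}(X)_{t,1}\,\dd t.
\]
By \eqref{eq:decay},
\[
 n!\,|R_n(y)|\leq L^n\int_0^1(C|t-\theta|)^j\,\frac{n!\,t^m(1-t)^{n-m-1}}{m!\,(n-m-1)!}\,\dd t=L^n\,\mathbb E\big[(C|\tau-\theta|)^j\big],
\]
where $\tau$ is the $(m+1)$-st smallest of $n$ independent uniform points in $[0,1]$.
Put $\delta:=1/(2C)$.
If $\tau>\theta+\delta$, then at most $\theta n$ of the points lie below $\theta+\delta$. If $\tau<\theta-\delta$, then more than $\theta n$ lie below $\theta-\delta$.
By Hoeffding's inequality, each event has probability at most $e^{-2\delta^2n}$.
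With $\varepsilon:=\delta^2/\log C$, the expectation is therefore at most
\[
 2^{-j}+2C^je^{-2\delta^2n}\leq2^{-\varepsilon n}+2Ce^{-\delta^2n}.
\]
So we can take $c:=\varepsilon\log2\leq\delta^2$.
\end{proof}

\begin{theorem}\label{thm:image}
Let $\K$ be $\R$ or $\C$. A grouplike $g\in T((\K^d))$ is the signature of a bounded variation path through $\K^d$ if and only if $\ell(g)<\infty$.
In this case the minimal length of such a path is $\ell(g)$, and exactly one normalized path attains it.
\end{theorem}
\begin{proof}
By \eqref{eq:decay}, every path with signature $g$ has length at least $\ell(g)$.
Suppose $L:=\ell(g)<\infty$. By Proposition~\ref{prop:existence}, a complex path of length $L$ with signature $g$ exists.

Let $X,Y$ be two normalized complex paths of length $L$ with signature $g$. Assume they differ, so that $L>0$ and $X_\theta\neq Y_\theta$ for some $\theta\in(0,1)$.
Choose a complex affine function $f$ on $\C^d$ with $f(X_\theta)=0$ and $f(Y_\theta)=1$, and let $x\in T_0\oplus T_1$ be the tensor with the same coefficients.
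Then $\langle\sigma(X)_t,x\rangle=f(X_t)$, and likewise for $Y$.
There is $B\geq1$ such that for all $t$
\[
 |f(X_t)|\leq B|t-\theta|,\quad|1-f(X_t)|\leq B,\qquad|1-f(Y_t)|\leq B|t-\theta|,\quad|f(Y_t)|\leq B.
\]
Put $C:=4B^2$, take $\varepsilon,c$ from Lemma~\ref{lem:local}, and let $j=\lceil\varepsilon n\rceil$. Split the binomial expansion
\[
 \e=\sum_{r=0}^{2j}\binom{2j}r\,x^{\shuffle r}\shuffle(\e-x)^{\shuffle(2j-r)}=y+z,
\]
where $y$ collects the terms with $r\geq j$.
Then both $|\langle\sigma(X)_t,y\rangle|$ and $|\langle\sigma(Y)_t,z\rangle|$ are at most $(C|t-\theta|)^j$.
Since $R_n$ depends on $g$ and not on the path, we may estimate $R_n(y)$ along $X$ and $R_n(z)$ along $Y$. This gives
\[
 n!\,|g^{(n)}|=n!\,|R_n(y)+R_n(z)|\leq6Ce^{-cn}L^n
\]
for all $n\geq 1$, contradicting Lemma~\ref{lem:limsup}. Thus $X=Y$.

If $g$ is real, the complex conjugate of $X$ is another normalized path of length $L$ with signature $g$. By uniqueness, $X$ is real.
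\end{proof}

\begin{definition}
For a path $X$, let $\check X$ be the normalized path of minimal length with signature $\sigma(X)$.
A set of paths $M$ is \emph{stable under stopping} if it contains $\check X|_{[0,t]}$ for all $X\in M$ and $t\in[0,1]$, where $t=0$ stands for the constant path.
\end{definition}

If $\check X$ is non-constant, then $t\mapsto\sigma(\check X)_t$ is injective, since otherwise we could cut out a piece.
So for $\K=\R$, this is the reduced path of \cite{HL10,BGLY16} used in \cite{Pre23}.
For $\K=\C$ and $d=1$, it is the line segment with the same increment as $X$.

\begin{theorem}\label{thm:stopping}
Let $\K$ be $\R$ or $\C$. If $J$ is a $\succ$-ideal, then $\V(J)$ is stable under stopping.
\end{theorem}
\begin{proof}
Let $X\in\V(J)$, $g:=\sigma(X)$ and $L:=\ell(g)$. We may assume $L>0$.
If the claim fails for $X$, then by continuity and scaling there are $\theta\in(0,1)$ and $x\in J$ with $\langle\sigma(\check X)_\theta,x\rangle=1$.
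The function $t\mapsto\langle\sigma(\check X)_t,x\rangle$ is Lipschitz, say with constant $C\geq2$.
Hence Lemma~\ref{lem:local} applies to $\check X$ and $y:=(\e-x)^{\shuffle j}$.
Since $\e-y\in J$, we have $R_n(y)=R_n(\e)=g^{(n)}$.
So $n!\,|g^{(n)}|\leq3Ce^{-cn}L^n$ for all $n\geq1$, contradicting Lemma~\ref{lem:limsup}.
\end{proof}

For $\K=\R$, this is the bounded variation case of \cite[Theorem~3.2]{Pre23}.
As a first application, \cite[Corollary~3.6]{Pre23} carries over to complex affine varieties.

\begin{corollary}
Let $M\subseteq\C^d$ be the zero set of polynomials $p_1,\dots,p_r$ with $p_i(0)=0$. Let $J$ be the $\succ$-ideal generated by the $p_i$, read as shuffle polynomials in the letters.
Then $X\in\V(J)$ if and only if $\check X$ lies in $M$.
In particular, if a path starts in $0$ and lies in $M$, then so does $\check X$.
\end{corollary}
\begin{proof}
If $Y_0=0$, then $\langle\sigma(Y)_t,p_i\rangle=p_i(Y_t)$.
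By \eqref{eq:N}, such a $Y$ lies in $M$ if and only if $J\subseteq\mathcal N(Y)$. This inclusion implies $Y\in\V(J)$.
Conversely, $X\in\V(J)$ implies $J\subseteq\mathcal N(\check X)$ by Theorem~\ref{thm:stopping}.
\end{proof}

\section{The Nullstellensatz}\label{sec:nss}

Let $A$ be a commutative unital $\K$-algebra with a submultiplicative seminorm such that $\|1\|\leq1$, and let $\Sigma^2$ be the set of finite sums of squares in $A$.
For an ideal $J$ and $x\in A$, put
\begin{equation}\label{eq:rho}
 \rho(x;J):=
 \begin{cases}
 \lim_{k\to\infty}\dist(x^k,J)^{1/k}&\text{if }\K=\C,\\
 \dist(-x^2,\,J+\Sigma^2)^{1/2}&\text{if }\K=\R.
 \end{cases}
\end{equation}
We call a character $\chi:A\to\K$ \emph{bounded} if $|\chi(a)|\leq\|a\|$ for all $a$, and use the convention $\sup\emptyset=0$.
The next lemma is standard. Over $\C$ it is Gelfand's formula, and for the real case compare \cite{GKM14}.

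\begin{lemma}\label{lem:gelfand}
$\rho(x;J)$ is the supremum of $|\chi(x)|$ over all bounded characters $\chi$ which vanish on $J$.
\end{lemma}
\begin{proof}
Let $\K=\C$. The Hausdorff completion of $A$ for the seminorm $\dist(\cdot,J)$ is a commutative Banach algebra, whose characters are the bounded characters of $A$ vanishing on $J$.
If it is zero, both sides are $0$. Otherwise both sides equal the spectral radius of $x$ in it.

Let $\K=\R$, and call the supremum $r$.
For $\chi$ as in the statement, $s\in\Sigma^2$ and $y\in J$, we have $\chi(x)^2\leq\chi(x^2+s+y)\leq\|x^2+s+y\|$. Hence $r\leq\rho(x;J)$.
For the converse, it suffices to show that $r^2-x^2$ lies in the closure of the convex cone $J+\Sigma^2$.
If not, Hahn--Banach gives a continuous linear functional $\lambda$ which is non-negative on this cone, hence zero on $J$, and satisfies $\lambda(r^2-x^2)<0$.

For $b\in A$, the functional $\mu(a):=\lambda(ab^2)$ is continuous and non-negative on squares. Repeated use of Cauchy--Schwarz gives
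\[
 \mu(a^2)\leq\mu(1)^{1-2^{-k}}\mu\big(a^{2^{k+1}}\big)^{2^{-k}},
\]
and letting $k\to\infty$ yields $\lambda(a^2b^2)\leq\|a\|^2\lambda(b^2)$.
Consider the complexified Hilbert space obtained from the form $(a,b)\mapsto\lambda(ab)$.
Multiplication by $a$ defines a self-adjoint operator $\pi(a)$ on it, with $\|\pi(a)\|\leq\|a\|$, and $\pi(J)=0$.
These operators generate a commutative $C^*$-algebra, in which $\pi(r^2-x^2)$ is not positive.
So one of its characters is negative on $\pi(r^2-x^2)$.
Composing it with $\pi$ gives a real bounded character $\chi$ with $\chi(J)=0$ and $\chi(x)^2>r^2$, a contradiction.
\end{proof}

By \eqref{eq:shufflenorm}, the norms
\[
 \|x\|_L=\sum_{n\geq0}\frac{L^n}{n!}\,|x^{(n)}|,\qquad L>0,
\]
are submultiplicative on $(T,\shuffle)$, and $\|\e\|_L=1$.
Let $\rho_L$ be the corresponding quantity \eqref{eq:rho}.

\begin{definition}
The \emph{analytic radical} of a shuffle ideal $J$ is
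\[
 \rad J:=\{x\in T\mid\rho_L(x;J)=0\ \forall L>0\}.
\]
\end{definition}

This definition involves only the shuffle product and the size of coefficients. It makes no reference to paths.

\begin{theorem}[Nullstellensatz]\label{thm:nss}
Let $\K$ be $\R$ or $\C$, and let $J\subseteq T(\K^d)$ be any shuffle ideal. For all $x\in T(\K^d)$ and $L>0$,
\[
 \sup\{|\langle\sigma(X),x\rangle|\mid X\in\V(J),\ \len X\leq L\}=\rho_L(x;J).
\]
In particular, $\I(\V(J))=\rad J$.
\end{theorem}
\begin{proof}
A grouplike $g$ is bounded for $\|\cdot\|_L$ if and only if $|g^{(n)}|\leq L^n/n!$ for all $n$, that is, $\ell(g)\leq L$.
By Theorem~\ref{thm:image}, these $g$ are exactly the signatures of the paths through $\K^d$ of length at most $L$.
Now apply Lemma~\ref{lem:gelfand}.
\end{proof}

\begin{theorem}\label{thm:bijection}
Let $\K$ be $\R$ or $\C$. The analytic radical of a $\succ$-ideal is a $\succ$-ideal, and $\V$ and $\I$ are mutually inverse, inclusion reversing bijections
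\[
 \{\succ\text{-ideals }J\text{ with }J=\rad J\}\ \longleftrightarrow\ \{\text{non-empty path varieties stable under stopping}\}.
\]
\end{theorem}
\begin{proof}
If $M\neq\emptyset$ is stable under stopping, then $\I(M)=\bigcap_{X\in M}\mathcal N(\check X)$ is a $\succ$-ideal by \eqref{eq:N}; this is the argument of \cite{Pre23}.
If $J$ is a $\succ$-ideal, then $\V(J)$ contains the constant paths and is stable under stopping by Theorem~\ref{thm:stopping}.
So $\rad J=\I(\V(J))$ is a $\succ$-ideal.
Finally, every path variety $V$ satisfies $\V(\I(V))=V$, and therefore $\rad\I(V)=\I(V)$ by Theorem~\ref{thm:nss}.
\end{proof}

\begin{example}\label{ex:ode}
Let $J$ be the $\succ$-ideal generated by $\word2+\word{21}$. It encodes the equation $\dd b=-b\,\dd a$ for a path $(a,b)$ starting in $0$.
Appending the letter $\word1$ repeatedly gives $\word2\equiv(-1)^n\,\word2\word1^n$ modulo $J$, and $\|\word2\word1^n\|_L=L^{n+1}/(n+1)!\to0$.
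Hence $\word2\in\rad J$, which is Picard's proof that $b=0$.
We will see in Theorem~\ref{thm:counter} that no shuffle power of $\word2$ lies in $J$.
\end{example}

\section{Beyond bounded variation}\label{sec:young}

We write $\V^{2^-}(J)$ for the zero set of $J$ in $\young{\K^d}$. For $\K=\R$, these are the varieties of \cite{Pre23}.

\subsection{Grouplike elements from infinitely long spikes}

Signatures of paths of finite $p$-variation satisfy $|g^{(n)}|\leq C^n/(n!)^{1/p}$ \cite{Lyo98}, so one might hope to repeat Section~\ref{sec:nss} with these weights.
The following construction rules this out.

Let $\xi:(0,1]\to[0,\infty)$ be continuous and non-increasing, with $\xi(1)=0$ and $\int_0^1\xi^n<\infty$ for all $n$.
For $\eta\in(0,1)$, put $\xi_\eta:=\min(\xi,\xi(\eta))$.
Let $Y^\eta$ be the planar path which runs straight from $0$ to $(\xi(\eta),0)$ and then follows $b\mapsto(\xi_\eta(b),b)$ up to $(0,1)$.

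\begin{lemma}\label{lem:spike}
As $\eta\to0$, the signatures $\sigma(Y^\eta)$ converge coefficientwise to a real grouplike element $g_\xi$. It satisfies
\[
 \langle g_\xi,\word1^n\word2\rangle=\frac1{n!}\int_0^1\xi^n\quad(n\geq0),\qquad
 |g_\xi^{(n)}|\leq\frac1{(n-1)!}\int_0^1(1+2\xi)^{n-1}\quad(n\geq1).
\]
\end{lemma}
\begin{proof}
The coefficient of $\word1^n$ in $\sigma(Y^\eta)$ is $0$ for $n\geq1$.
For $k\geq1$, the coefficient of $\word1^{n_0}\word2\word1^{n_1}\cdots\word2\word1^{n_k}$ is
\[
 \int_{0<b_1<\dots<b_k<1}\ \prod_{i=0}^k\frac{(z_{i+1}-z_i)^{n_i}}{n_i!}\,\dd b_1\cdots\dd b_k,
\]
where $z_0=z_{k+1}=0$ and $z_i=\xi_\eta(b_i)$ otherwise.
By monotonicity, $\sum_i|z_{i+1}-z_i|=2z_1\leq2\xi(b_1)$.
So dominated convergence applies, and the limit is given by the same formula with $\xi$ in place of $\xi_\eta$. Limits of grouplike elements are grouplike.
By the multinomial theorem, the absolute values of the level $n$ coefficients sum to at most
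\[
 \sum_{k=1}^n\int_0^1\frac{(2\xi)^{n-k}}{(n-k)!\,(k-1)!}=\frac1{(n-1)!}\int_0^1(1+2\xi)^{n-1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:counter}
For $m\geq1$, let $J_m\subseteq T(\K^2)$ be the $\succ$-ideal generated by $q:=\word2+\word2\succ\word1^{\shuffle m}$.
Then $\word2\in\I(\V^{2^-}(J_m))$, but there is a real grouplike $g$ which annihilates $J_m$ and satisfies
\[
 \langle g,\word2\rangle=1,\qquad|g^{(n)}|\leq6^n/(n!)^{1-1/m}\quad\forall n.
\]
\end{theorem}
\begin{proof}
For a path $X=(a,b)$ on $[0,1]$ starting in $0$, put $u:=a^m$ and
\[
 Q_t:=\langle\sigma(X)_t,q\rangle=b_t+\int_0^tb\,\dd u.
\]
Let $X\in\V^{2^-}(J_m)$. Then $Q_1=0$, and $\int_0^1u^k\,\dd Q=\langle\sigma(X),\word1^{\shuffle mk}\succ q\rangle=0$ for all $k\geq1$.
The exponential series of $u$ converges in $p$-variation, so $0=\int_0^1e^u\,\dd Q=e^{u_1}b_1$. Thus $\langle\sigma(X),\word2\rangle=0$.

Now take $g:=g_\xi$ with $\xi(b):=(\log\frac1b)^{1/m}$.
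By Jensen's inequality, $\int_0^1\xi^n\leq(n!)^{1/m}$.
Since $(1+2\xi)^{n-1}\leq3^n(1+\xi^n)$ and $2n\leq2^n$, Lemma~\ref{lem:spike} gives the stated bound, as well as $\langle g,\word2\rangle=1$.

Along $Y^\eta$, the function $Q$ is zero on the horizontal segment and grows to $\eta$ on the vertical one. Afterwards it is constant, because there $b=e^{-u}$.
Consider the set of $x\in T^{\geq1}$ for which there are $C,N$ with
\[
 \sup_t|\langle\sigma(Y^\eta)_t,x\rangle|\leq C\eta\,(1+\xi(\eta))^N\qquad\forall\eta\in(0,1).
\]
It contains $q$. As $\len Y^\eta\leq1+2\xi(\eta)$, it is a shuffle ideal and stable under appending letters, so it contains $J_m$.
Letting $\eta\to0$ shows that $g$ annihilates $J_m$.
\end{proof}

Evaluating at $g$ shows that $\word2$ lies neither in the ordinary radical nor in the real radical of $J_m$.
So the purely algebraic Nullstellens\"atze fail for these ideals, in both path classes.
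Moreover, for $m\geq3$ the element $g$ has the decay belonging to $p=m/(m-1)<2$, and these $p$ come arbitrarily close to $1$.
In fact, the growth condition of Theorem~\ref{thm:image} is sharp in the following sense.

\begin{theorem}\label{thm:sharp}
Let $\omega_n>0$ satisfy $(n!\,\omega_n)^{1/n}\to\infty$. Then there is a grouplike $g\in T((\R^2))$ with $|g^{(n)}|=O(\omega_n)$ which is not the signature of any path in $\young{\C^2}$.
\end{theorem}
\begin{proof}
By assumption, we can choose $1=\eta_0>\eta_1>\dots\to0$ with $\eta_k\,n(2k+3)^n\leq2^{-k}n!\,\omega_n$ for all $k,n\geq1$.
Let $\xi$ interpolate the values $\xi(\eta_k)=k$ linearly. Then
\[
 n\int_0^1(1+2\xi)^{n-1}\leq n3^n+n!\,\omega_n=O(n!\,\omega_n).
\]
So $g:=g_\xi$ is defined and has the required decay.
For every $k$, we have $n!\,\langle g,\word1^n\word2\rangle\geq\eta_kk^n$.
For a path $(a,b)\in\young{\C^2}$ starting in $0$, the corresponding quantity $\int a^n\,\dd b$ grows at most exponentially in $n$, by Young's inequality.
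\end{proof}

\begin{remark}
Let $X\in\young{\R^2}$ be reduced, of infinite length and with non-zero increment.
By Theorem~\ref{thm:image} and the uniqueness of reduced paths \cite{BGLY16}, $\ell(\sigma(X))=\infty$.
By Lemma~\ref{lem:limsup} and Fekete's lemma, $(n!\,|\sigma^{(n)}(X)|)^{1/n}\to\infty$.
Hence every norm $\sum_n\omega_n|x^{(n)}|$ for which $\sigma(X)$ is continuous also has a continuous character which is not a signature.
So no family of such norms singles out the signatures of $\young{\K^2}$.
\end{remark}

\subsection{Subdividing the time interval}

We can still obtain a Nullstellensatz for $\young{\K^d}$ if we also use deconcatenation.
Let $\mathcal S$ be the commutative unital $\K$-algebra generated by symbols $x_I$, for $x\in T$ and dyadic intervals $I$, subject to the relations that each map $x\mapsto x_I$ is a unital homomorphism from $(T,\shuffle)$ and that
\[
 w_I=\sum_{uv=w}u_{I^-}\,v_{I^+}\qquad\text{for all words }w.
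\]
For $\alpha\in(\frac12,1]$ and $L>0$, give $w_I$ the weight $(L|I|^\alpha)^{|w|}$, and give a monomial $\mathfrak m$ in these symbols the product $\operatorname{wt}(\mathfrak m)$ of the weights of its factors. Then
\[
 \|a\|_{\alpha,L}:=\inf\Big\{\sum_\nu|\lambda_\nu|\operatorname{wt}(\mathfrak m_\nu)\ \Big|\ a=\sum_\nu\lambda_\nu\mathfrak m_\nu\text{ in }\mathcal S\Big\}
\]
is a submultiplicative seminorm with $\|1\|_{\alpha,L}\leq1$.
Let $\rho_{\alpha,L}$ be the corresponding quantity \eqref{eq:rho}.
For a shuffle ideal $J$, let $J\mathcal S$ be the ideal generated by all $y_{[0,1]}$ with $y\in J$, and put
\[
 \rad^{2^-}J:=\{x\in T\mid\rho_{\alpha,L}(x_{[0,1]};J\mathcal S)=0\ \forall\alpha\in(\tfrac12,1],\ L>0\}.
\]

\begin{theorem}\label{thm:youngnss}
Let $\K$ be $\R$ or $\C$. Every shuffle ideal $J$ satisfies $\I(\V^{2^-}(J))=\rad^{2^-}J$.

For $\K=\R$, the maps $\V^{2^-}$ and $\I$ are mutually inverse bijections between the $\succ$-ideals $J$ with $J=\rad^{2^-}J$ and the non-empty path varieties in $\young{\R^d}$ which contain the left subpaths of their reduced paths.
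\end{theorem}
\begin{proof}
A character $\chi$ of $\mathcal S$ is bounded for $\|\cdot\|_{\alpha,L}$ if and only if $|\chi(w_I)|\leq(L|I|^\alpha)^{|w|}$ for all $w$ and $I$.
In this case, Lemma~\ref{lem:dyadic} gives $X\in\young{\K^d}$ with $\chi(x_I)=\langle\sigma(X|_I),x\rangle$.
Conversely, every path of finite $p$-variation is a reparametrization of a $1/p$-H\"older path on $[0,1]$ \cite[Chapter~5]{FV10}.
By \eqref{eq:young}, the latter defines a character which is bounded for $\alpha=1/p$ and some $L$.
In both directions, $\chi$ vanishes on $J\mathcal S$ exactly when the path lies in $\V^{2^-}(J)$.
So the first claim follows from Lemma~\ref{lem:gelfand}.
The second follows as in the proof of Theorem~\ref{thm:bijection}, using \cite[Theorem~3.2]{Pre23} as stated in the introduction.
\end{proof}

\section{Outlook}

Theorems~\ref{thm:nss} and~\ref{thm:youngnss} answer the question of \cite[Section~10.3]{Pre23} for both path classes named there, without finite generation.
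The second of them is the weaker statement, since its certificates live in $\mathcal S$ and not in the tensor algebra.

One case of the stopping theorem remains open.
Our proof over $\C$ relies on the shortest path, which is not available when $\ell(g)=\infty$.

\begin{question}
Let $J$ be a $\succ$-ideal and let $X\in\young{\C^d}$ lie in $\V^{2^-}(J)$. Is there a path $Y\in\young{\C^d}$ with $\sigma(Y)=\sigma(X)$ all of whose left subpaths lie in $\V^{2^-}(J)$?
\end{question}

\end{document}
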